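\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\Cu{C^{0,\alpha}_{\rm unif}}
\def\DD{\mathcal D}
\def\uL{\underline L}
\def\ta{\widetilde a}
\def\tw{\widetilde w}
\def\ha{\widehat a}
\def\hw{\widehat w}
\def\hR{\widehat R^\eps}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionH}{Assumption (H)}

\begin{document}
\title{Approximations at the periodic rate in elliptic homogenization with local defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elliptic equations and systems in divergence form whose coefficient is periodic up to a defect in $L^r(\RR^d)$. Blanc, Josien and Le Bris proved that the two-scale expansion converges at the rate $\eps^{\min(1,d/r)}$ when $r\neq d$, with a logarithmic loss in the Lipschitz norm. We show that finitely many corrections, computed with the homogenized operator, restore the rate $\eps$ for every $r<+\infty$. This holds in $L^q$ and in the interior $W^{1,q}$ and Lipschitz norms, with no logarithm. We also determine the optimal rate of the uncorrected expansion for every $r$ and every $d\geq2$. In the abstract setting of those authors, we remove the logarithm and the assumptions on the adjoint coefficient, and we reach the boundary.
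\end{abstract}
\tableofcontents

\section{Introduction}

This article belongs to the theory of periodic media with local defects initiated by Blanc, Le Bris and Lions \cite{BLL12,BLL15,BLL18}. A defect in $L^r(\RR^d)$ leaves the homogenized limit unchanged, but it modifies the gradient of the solution at the small scale. The works just cited construct a corrector which accounts for this. Blanc, Josien and Le Bris \cite{BJL} then proved convergence rates for the associated two-scale expansion. These rates degenerate as $r$ grows.

Our purpose is to show that this loss is unavoidable for expansions that are local in the homogenized solution, and that it disappears entirely after finitely many nonlocal corrections.

Let $d\geq2$, let $\Omega\subset\RR^d$ be a bounded $C^{2,1}$ domain, and let $\eps\in\,]0,1[$. The problem under study is
\begin{equation}\label{eq:pb}
-\div\big(a(x/\eps)\nabla u^\eps\big)=f\ \text{ in }\Omega,\qquad u^\eps=0\ \text{ on }\partial\Omega,
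\end{equation}
where, for some $\alpha\in\,]0,1[$ and $r\in\,]1,+\infty[$,
\begin{equation}\label{eq:hyp}
\left\{\begin{aligned}
&a=a^{per}+\ta,\quad a^{per}\text{ is periodic},\quad \ta\in L^r(\RR^d),\\
&a\text{ and }a^{per}\text{ are uniformly elliptic and belong to }\Cu(\RR^d).
\end{aligned}\right.
\end{equation}
Here $\Cu$ is the space of bounded, uniformly H\"older continuous functions. A defect in $L^1$ is bounded, so it is covered by taking $r=3/2$.

Systems are allowed. The unknown takes values in $\RR^\ell$, $a(x)$ is a linear map of $\RR^{\ell\times d}$, and ellipticity means $a\xi\cdot\xi\geq\mu|\xi|^2$ with $\mu>0$. We denote by $(e_k)$ the canonical basis of $\RR^{\ell\times d}$. For a family $w=(w_k)$ we write $w\xi=\sum_k\xi_kw_k$ and $\nabla w\,\xi=\sum_k\xi_k\nabla w_k$. For any function $F$ on $\RR^d$ we set $F_\eps(x)=F(x/\eps)$.

\subsection{The periodic background}

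When $\ta=0$, the solution $u^\eps$ converges to the solution of
\begin{equation}\label{eq:hom}
-\div(a^*\nabla u^*)=f\ \text{ in }\Omega,\qquad u^*=0\ \text{ on }\partial\Omega .
\end{equation}
The constant matrix $a^*$, the periodic correctors $w_k^{per}$ and the periodic potentials $B_k^{per}$ are related by
\begin{equation}\label{eq:per}
a^{per}(e_k+\nabla w_k^{per})=a^*e_k+\div B_k^{per};
\end{equation}
see \cite{JKO}. By a potential we mean a skew-symmetric array $B^{ij}=-B^{ji}\in\RR^\ell$, and $\div B$ is the matrix with columns $\sum_j\partial_jB^{ij}$. The same identity holds for $(a^{per})^T$ and $(a^*)^T$, with periodic fields that we call $w^\dagger$ and $B^\dagger$. All these fields have gradients in $\Cu$.

The periodic two-scale expansion is accurate to order $\eps$ in $L^2$ and, away from the boundary layer, in $H^1$. Finer norms are reached through the uniform regularity theory of Avellaneda and Lin \cite{AL}. In particular, Kenig, Lin and Shen \cite{KLS} obtained Lipschitz bounds of order $\eps\ln(2+\eps^{-1})$ up to the boundary, using Dirichlet correctors.

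\subsection{Periodic coefficients with a defect}

Under \eqref{eq:hyp} the limit is still \eqref{eq:hom}, and the corrector is $w=w^{per}+\tw$, where
\begin{equation}\label{eq:corr}
-\div\big(a(e_k+\nabla w_k)\big)=0\ \text{ in }\RR^d,\qquad \nabla\tw_k\in L^r(\RR^d),\qquad w_k(0)=0 .
\end{equation}
Let $\Omega_1\subset\subset\Omega$ and
\begin{equation}\label{eq:R}
R^\eps=u^\eps-u^*-\eps w_\eps\nabla u^* .
\end{equation}
Theorem~1.1 of \cite{BJL} concerns scalar equations with $d\geq3$ and $r\neq d$. With $\nu_r=\min(1,d/r)$, it gives the rate $\eps^{\nu_r}$ for $R^\eps$ in $L^2(\Omega)$ and for $\nabla R^\eps$ in $L^q(\Omega_1)$, $2\le q<+\infty$. It gives the rate $\eps^{\nu_r}\ln(2+\eps^{-1})$ for $\nabla R^\eps$ in $L^\infty(\Omega_1)$. Later work has treated other geometries, such as interfaces \cite{JR} and rare defects \cite{Goudey}; see the survey \cite{LB}.

The loss for $r\geq d$ comes from the growth of $w$ at infinity. Our starting point is that this growth is governed by the homogenized operator. Define the \emph{effective defect} $\ha$ and the functions $\hw_k$ by
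\begin{equation}\label{eq:hat}
\ha=(I+\nabla w^\dagger)^T\,\ta\,(I+\nabla w),\qquad
-\div(a^*\nabla\hw_k)=\div(\ha e_k)\ \text{ in }\RR^d,\qquad\nabla\hw_k\in L^r(\RR^d),
\end{equation}
with $\hw_k(0)=0$. Lemma~\ref{lm:bounded} shows that
\[
\psi:=w-\hw\quad\text{is bounded, whatever the value of }r .
\]
These fields do not depend on $\eps$, $f$ or $\Omega$. Starting from $\xi^0=\nabla u^*$, define recursively
\begin{equation}\label{eq:iter}
\left\{\begin{aligned}
&-\div(a^*\nabla v^{n+1})=\div(\ha_\eps\xi^n)\ \text{ in }\Omega,\qquad v^{n+1}=0\ \text{ on }\partial\Omega,\\
&\xi^{n+1}=\nabla v^{n+1}-(\nabla\hw)_\eps\,\xi^n .
\end{aligned}\right.
\end{equation}
With $N=\lfloor r/d\rfloor$, set
\begin{equation}\label{eq:hR}
U=u^*+\sum_{n=1}^{N+1}v^n,\qquad \Xi=\sum_{n=0}^N\xi^n,\qquad \hR=u^\eps-U-\eps\psi_\eps\Xi .
\end{equation}
If $\ta=0$, then $\hR=R^\eps$.

\begin{theorem}[\textbf{The periodic rate for every defect}]\label{th:main}
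Assume \eqref{eq:hyp}, and let $\Omega_1\subset\subset\Omega$.
\begin{enumerate}
\item If $f\in L^q(\Omega)$ with $1<q<+\infty$, then
\begin{equation}\label{eq:main1}
\|\hR\|_{L^q(\Omega)}+\|\nabla\hR\|_{L^q(\Omega_1)}\leq C\eps\|f\|_{L^q(\Omega)} .
\end{equation}
\item If $f\in C^{0,\beta}(\overline\Omega)$ with $0<\beta<1$, then
\begin{equation}\label{eq:main2}
\|\nabla\hR\|_{L^\infty(\Omega_1)}\leq C\eps\|f\|_{C^{0,\beta}(\Omega)} .
\end{equation}
\end{enumerate}
Both estimates also hold with $\nabla\hR$ replaced by $\nabla u^\eps-(I+\nabla w)_\eps\,\Xi$. The constants are independent of $\eps$ and $f$.
\end{theorem}

Thus the first-order corrector describes the oscillations of $\nabla u^\eps$ to order $\eps$ for every $r$. Only the amplitude $\nabla u^*$ has to be corrected. The operator in \eqref{eq:iter} has constant coefficients, although the right-hand sides do contain the small scale.

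Our second result settles the rate for the uncorrected remainder. Let
\[
\rho_r(\eps)=\eps\ \text{ if }r<d,\qquad
\rho_d(\eps)=\eps\big(\ln(2+\eps^{-1})\big)^{1-1/d},\qquad
\rho_r(\eps)=\eps^{d/r}\ \text{ if }r>d .
\]

\begin{theorem}[\textbf{Optimal rate without correction}]\label{th:sharp}
Assume \eqref{eq:hyp}, and let $\Omega_1\subset\subset\Omega$, $1<q<+\infty$ and $0<\beta<1$. Then, with $C$ independent of $\eps$ and $f$,
\begin{align}
\|R^\eps\|_{L^q(\Omega)}+\|\nabla R^\eps\|_{L^q(\Omega_1)}&\leq C\rho_r(\eps)\|f\|_{L^q(\Omega)},\label{eq:sharp1}\\
\|\nabla R^\eps\|_{L^\infty(\Omega_1)}&\leq C\rho_r(\eps)\|f\|_{C^{0,\beta}(\Omega)} .\label{eq:sharp2}
\end{align}
These rates are optimal. For every $d\geq2$, every $r\in\,]1,+\infty[$ and every positive function $\vartheta$ tending to $0$ at $0$, there are $\Omega_1\subset\subset\Omega$, a smooth $f$, and a coefficient satisfying \eqref{eq:hyp} with $\ell=1$, such that
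\begin{equation}\label{eq:lower}
\limsup_{\eps\to0}\frac{\min\big(\|R^\eps\|_{L^1(\Omega_1)},\|\nabla R^\eps\|_{L^1(\Omega_1)}\big)}{\vartheta(\eps)\rho_r(\eps)}=+\infty .
\end{equation}
\end{theorem}

A one-dimensional example, sharp up to logarithms, is given in \cite[Section 2.1]{BJL}, where the higher-dimensional case is left open. The lower bound \eqref{eq:lower} answers that question.

\begin{remark}\label{rq:local}
For $r>d$, our example exists for every scalar periodic background, and $u^*$ vanishes near $\overline\Omega_1$. Hence no expansion that is local in $u^*$, of any order and with any correctors, improves on $\eps^{d/r}$. For $r=d$, the rate in \eqref{eq:sharp2} remains optimal even if constants depending on $\eps$ may be added to $w$.
\end{remark}

\subsection{An abstract setting}

Theorem~1.4 of \cite{BJL} replaces \eqref{eq:hyp} by growth assumptions on the correctors and potentials of both $a$ and $a^T$. Those made on $a$ imply the following one (see \cite[Lemma 2.6]{BJL} for the regularity).

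\begin{assumptionH}
The coefficient $a\in\Cu$ is uniformly elliptic. There are a constant elliptic matrix $a^*$, an exponent $\nu\in\,]0,1]$, functions $w_k$ and potentials $B_k$, with $\nabla w,\nabla B\in\Cu$, such that
\begin{equation}\label{eq:flux}
a(e_k+\nabla w_k)=a^*e_k+\div B_k
\end{equation}
and $|w(x)-w(y)|+|B(x)-B(y)|\leq C|x-y|^{1-\nu}$ whenever $|x-y|\geq1$.
\end{assumptionH}

We normalize $w(0)=0$ and $B(0)=0$. Following \cite{AL,KLS}, let $\phi^\eps_k\in H^1_0(\Omega)$ be the Dirichlet correctors, which solve $\div(a_\eps(e_k+\nabla\phi_k^\eps))=0$ in $\Omega$.

\begin{theorem}[\textbf{Abstract setting}]\label{th:abs}
Assume \emph{(H)} for $a$ only. Then \eqref{eq:sharp1} holds with $\eps^\nu$ in place of $\rho_r(\eps)$. If $\nu<1$, then moreover
\begin{equation}\label{eq:abs}
\|\nabla R^\eps\|_{L^\infty(\Omega_1)}+\|\nabla u^\eps-(I+\nabla\phi^\eps)\nabla u^*\|_{L^\infty(\Omega)}\leq C\eps^\nu\|f\|_{C^{0,\beta}(\Omega)} .
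\end{equation}
If $\nu=1$, then \eqref{eq:abs} holds with $\eps\ln(2+\eps^{-1})$ in place of $\eps^\nu$.
\end{theorem}

For $\nu=1$ this matches the periodic bound of \cite{KLS}, and we do not discuss whether that logarithm is needed.

\medskip
Several ingredients of the proofs are borrowed. The form of $\ha$ is suggested by the factorization of the solution operator through the corrector and the adjoint corrector \cite{KLS,BGO}. The map $\xi^n\mapsto\xi^{n+1}$ is essentially a commutator of Calder\'on's type \cite{Cal}, which we estimate here by an elementary div-curl computation. That $\nabla u^\eps$ is more regular in the frame $(I+\nabla w)_\eps$ is also the idea behind \cite{OZ}. A different iteration involving the homogenized operator appears in \cite{AHKM}. Sections~\ref{sec:hom} and~\ref{sec:inhom} adapt known regularity arguments \cite{AL,ASm,ASh,GNO}; see \cite{BFJR} for their counterparts for random operators on domains. We include the proofs because we assume nothing on $a^T$.

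Section~\ref{sec:prelim} contains two algebraic identities. Sections~\ref{sec:hom} and~\ref{sec:inhom} give uniform estimates without and with a right-hand side. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical tools}

We write $\delta(x)=\dist(x,\partial\Omega)$, $\Sigma_t=\{x\in\Omega:\delta(x)<t\}$ and $D(x,t)=\Omega\cap B(x,t)$. For all $x$, $t$ and $\varrho$,
\begin{equation}\label{eq:geom}
|\Sigma_t\cap B(x,\varrho)|\leq Ct\varrho^{d-1}.
\end{equation}
We fix a smooth cut-off $0\le\zeta\le1$ with $\zeta=0$ on $\Sigma_\eps$, $\zeta=1$ on $\Omega\setminus\Sigma_{2\eps}$ and $|\nabla\zeta|\leq C/\eps$. We also fix $\Omega_2$ with $\Omega_1\subset\subset\Omega_2\subset\subset\Omega$.

The conjugate exponent of $p$ is $p'$. The symbol $\uL^p(D)$ refers to the normalized Lebesgue measure on $D$, and
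\[
\|F\|_{C^\gamma_\eps(D)}=\|F\|_{L^\infty(D)}+\eps^\gamma[F]_{C^{0,\gamma}(D)} .
\]
The class $\DD=L^r(\RR^d)\cap\Cu(\RR^d)$ is stable under multiplication by $\Cu$, and
\begin{equation}\label{eq:scale}
\|F_\eps\|_{L^s(\RR^d)}\leq C\eps^{d/s}\qquad\text{for }F\in\DD,\quad r\leq s\leq+\infty .
\end{equation}

We use freely the Caccioppoli, Meyers and Schauder estimates, and the $L^p$ theory of systems with constant coefficients \cite{ADN,GM}. In particular,
\[
\|u^*\|_{W^{2,q}(\Omega)}\leq C\|f\|_{L^q(\Omega)},\qquad \|u^*\|_{C^{2,\beta}(\Omega)}\leq C\|f\|_{C^{0,\beta}(\Omega)}.
\]
The $L^q$ estimates are proved for smooth $f$ and extended by density.

\subsection{Equation for the remainder}

\begin{lemma}\label{lm:id}
Let $\psi$, $\hw$ be Lipschitz, let $\sigma_k$ be Lipschitz potentials, and suppose that $w=\psi+\hw$ satisfies
\begin{equation}\label{eq:flux2}
a(e_k+\nabla w_k)=a^*(e_k+\nabla\hw_k)+\ha e_k+\div\sigma_k .
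\end{equation}
Define the tensor $g$ by $g\nabla\eta=\sum_k\big(a(\psi_k\otimes\nabla\eta_k)-\sigma_k\nabla\eta_k\big)$. Then, for all $V,\eta\in H^1_{\rm loc}$,
\begin{equation}\label{eq:id}
a_\eps\nabla(V+\eps\psi_\eps\eta)=a^*\nabla V+\ha_\eps\eta+G+\eps\div(\sigma_\eps\eta),
\end{equation}
where
\[
G=(a_\eps-a^*)\big(\nabla V-(I+\nabla\hw)_\eps\eta\big)+\eps g_\eps\nabla\eta .
\]
The last term of \eqref{eq:id} is divergence-free.
\end{lemma}

\begin{proof}
Since $\nabla\psi=(I+\nabla w)-(I+\nabla\hw)$, the left-hand side equals
\[
a_\eps\big(\nabla V-(I+\nabla\hw)_\eps\eta\big)+\big(a(I+\nabla w)\big)_\eps\eta+\eps\sum_ka_\eps\big((\psi_k)_\eps\otimes\nabla\eta_k\big).
\]
Insert \eqref{eq:flux2} and use $(\div\sigma)_\eps\eta=\eps\div(\sigma_\eps\eta)-\eps\sum_k(\sigma_k)_\eps\nabla\eta_k$. The final assertion follows from skew-symmetry.
\end{proof}

The choice $\ha=0$, $\hw=0$, $\psi=w$, $\sigma=B$ gives the usual two-scale computation, which we call the \emph{classical case} of the lemma.

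\subsection{Equation for the corrections}

The next lemma shows that one step of \eqref{eq:iter} can be differentiated without differentiating any oscillating coefficient.

\begin{lemma}\label{lm:divcurl}
Assume that $\hw\in C^1$ satisfies the equation in \eqref{eq:hat}, with $\ha$ bounded. Let $\xi,v\in H^1_{\rm loc}(\Omega)$ satisfy $\div(a^*\nabla v+\ha_\eps\xi)=0$, and set $\xi'=\nabla v-(\nabla\hw)_\eps\xi$. Then each column $z_i$ of $\xi'$ solves, in the sense of distributions,
\begin{equation}\label{eq:divcurl}
-\div(a^*\nabla z_i)=\div\big((\Gamma_i)_\eps\nabla\xi\big),
\end{equation}
where the entries of $\Gamma_i$ are fixed linear combinations of those of $\ha$ and $\nabla\hw$.
\end{lemma}

\begin{proof}
Put $W_k=\eps(\hw_k)_\eps$ and $J_k=a^*\nabla W_k+\ha_\eps e_k$, and sum over repeated indices. Since $\div J_k=0$,
\[
\div(a^*\xi')=-\div(\xi_kJ_k)=-J_k\nabla\xi_k .
\]
Moreover $z_i=\partial_iv-\xi_k\partial_iW_k$, so that
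\[
\nabla z_i=\partial_i\xi'+\partial_i\xi_k\,\nabla W_k-\partial_iW_k\otimes\nabla\xi_k .
\]
Indeed, this holds for any smooth $W$ because the second derivatives of $W$ cancel, and then for $W\in C^1$ by approximation. Combining the two identities gives
\[
-\div(a^*\nabla z_i)=\partial_i(J_k\nabla\xi_k)+\div\big(a^*(\partial_iW_k\otimes\nabla\xi_k-\partial_i\xi_k\,\nabla W_k)\big).\qedhere
\]
\end{proof}

\section{Estimates in the homogeneous case}\label{sec:hom}

Call $a$ \emph{admissible} if it is uniformly elliptic, belongs to $\Cu$, and equals $a^0+\ta$ with $a^0$ satisfying (H) and $\ta\in L^r$ for some finite $r$. This covers (H), constant coefficients and, by \eqref{eq:per}, the setting \eqref{eq:hyp}. In this section and the next, $a$ is admissible and $A$ stands for either $a$ or $a^T$.

\begin{proposition}\label{pr:lip}
Let $x\in\overline\Omega$ and $0<t\leq\diam\Omega$. If $h\in H^1(D(x,t))$ solves $\div(A_\eps\nabla h)=0$ and vanishes on $\partial\Omega\cap B(x,t)$, then
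\[
|\nabla h(x)|\leq C\|\nabla h\|_{\uL^2(D(x,t))},
\]
with $C$ independent of $\eps$, $x$ and $t$. The same holds for $\Omega=\RR^d$ and all $t,\eps>0$.
\end{proposition}

\begin{proof}
In the first two steps $t\geq\eps$, and either $B(x,t)\subset\Omega$, or $x\in\partial\Omega$ and $t\leq t_0(\Omega)$.

\smallskip\noindent\underline{Step 1: approximation.}
We claim that for some $\kappa>0$ there is a solution $\bar h$ of the homogenized equation in $D(x,t/4)$, vanishing on $\partial\Omega\cap B(x,t/4)$, such that
\begin{equation}\label{eq:approx}
\|h-\bar h\|_{\uL^2(D(x,t/4))}\leq C(\eps/t)^\kappa\|h\|_{\uL^2(D(x,t))} .
\end{equation}
The homogenized coefficient is $a^*$ if $A=a$, and $(a^*)^T$ if $A=a^T$.

Rescale so that $t=1$ and $\|h\|_{L^2(D(x,1))}=1$. Choose a domain $D$ with uniformly controlled $C^{1,1}$ character such that $D(x,1/4)\subset D\subset D(x,1/2)$. Let $\bar h$ solve the homogenized equation in $D$ with $\bar h=h$ on $\partial D$. By the Caccioppoli and Meyers estimates, $\nabla h$ is bounded in $L^p(D)$ for some $p>2$, and hence so is $\nabla\bar h$. We take $p$ close enough to $2$ that $H^1(D)\subset L^p(D)$.

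For a function $v$ on $D$, set
\[
[v]=\|\nabla v\|_{L^p(D)}+\|\dist(\cdot,\partial D)\,D^2v\|_{L^2(D)},\qquad v^\sharp=v+\eps w^0_\eps\chi\nabla v .
\]
Here $\chi$ is a cut-off which vanishes within distance $\tau=\eps^{\nu/2}$ of $\partial D$, equals $1$ beyond distance $2\tau$, and satisfies $|\nabla\chi|\le C/\tau$. The fields $w^0,B^0$ of $a^0$ are normalized to vanish at $x/\eps$, so that $\eps|w^0_\eps|+\eps|B^0_\eps|\leq C\eps^\nu$ on $D$.

Apply the classical case of Lemma~\ref{lm:id} to $a^0$. It shows that $a_\eps\nabla v^\sharp-a^*\nabla v$ is the sum of a compactly supported divergence-free field and of
\[
G=(1-\chi)(a^0_\eps-a^*)\nabla v+\eps g_\eps\nabla(\chi\nabla v)+\ta_\eps\nabla v^\sharp .
\]
By H\"older's inequality, for some $\kappa\in\,]0,\nu]$,
\[
\|G\|_{L^2(D)}\leq C\big(\tau^{\frac12-\frac1p}+\eps^\nu\tau^{-1}+\|\ta_\eps\|_{L^{2p/(p-2)}(D)}\big)[v]\leq C\eps^\kappa[v].
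\]

If $A=a$, take $v=\bar h$. Interior estimates give $[v]\leq C$. The energy estimate for $h-v^\sharp\in H^1_0(D)$ gives $\|h-v^\sharp\|_{H^1}\leq C\eps^\kappa$. Since $\|v^\sharp-\bar h\|_{L^2}\leq C\eps^\nu$, we obtain \eqref{eq:approx}.

If $A=a^T$, let $v\in H^1_0(D)$ solve $-\div(a^*\nabla v)=h-\bar h$, so that $[v]\leq C\|h-\bar h\|_{L^2}$. Test the equation of $\bar h$ with $v$ and that of $h$ with $v^\sharp$. This yields
\[
\|h-\bar h\|_{L^2(D)}^2=\int_Da^*\nabla v\cdot\nabla h=-\int_DG\cdot\nabla h\leq C\eps^\kappa\|h-\bar h\|_{L^2(D)},
\]
which is again \eqref{eq:approx}.

\smallskip\noindent\underline{Step 2: iteration.}
In the interior case, let $\mathcal P$ be the space of affine functions. In the boundary case, let it consist of the functions $y\mapsto((y-x)\cdot n)\lambda$, where $n$ is the normal at $x$ and $\lambda\in\RR^\ell$. Let $\pi_t\in\mathcal P$ attain
\[
H(t)=t^{-1}\min_{\pi\in\mathcal P}\|h-\pi\|_{\uL^2(D(x,t))}.
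\]
Apply Step~1 to $h-\pi_t(x)$, and add this constant back to $\bar h$. Then apply the $C^{1,1/2}$ estimate for constant coefficients to $\bar h-\pi_t$. In the boundary case, the Dirichlet datum $-\pi_t$ has $C^{1,1/2}$ norm at scale $t$ at most $Ct^2|\nabla\pi_t|$. The first-order Taylor polynomial of $\bar h$ at $x$ belongs to $\mathcal P$. Hence, for $\theta\leq1/8$,
\[
H(\theta t)\leq C\theta^{1/2}H(t)+C_\theta\,e(t)\big(H(t)+|\nabla\pi_t|\big),
\]
where $e(t)=(\eps/t)^\kappa$ in the interior case and $e(t)=(\eps/t)^\kappa+t$ in the boundary case.

Fix $\theta$ with $C\theta^{1/2}\leq1/2$. Equivalence of norms on $\mathcal P$ gives $|\nabla\pi_{\theta t}-\nabla\pi_t|\leq C_1H(t)$. Therefore $Y(t)=|\nabla\pi_t|+2C_1H(t)$ satisfies
\[
Y(\theta t)\leq(1+Ce(t))Y(t).
\]
The sum of the $e(\theta^jt)$ over $\theta^jt\geq\eps$ is bounded, so $Y(\theta^jt)\leq CY(t)$ for these $j$. The Caccioppoli and Poincar\'e inequalities then give
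\begin{equation}\label{eq:mv}
\|\nabla h\|_{\uL^2(D(x,s))}\leq C\|\nabla h\|_{\uL^2(D(x,t))}\qquad\text{for }\eps\leq s\leq t .
\end{equation}

\smallskip\noindent\underline{Step 3: conclusion.}
Schauder estimates handle the radii below $\eps$, so \eqref{eq:mv} holds whenever $0<s\leq t$. For a general point $x$ we may assume $t\leq t_0$. If $\delta(x)\geq t/4$, use the interior case. Otherwise, use the boundary case at a nearest boundary point, from radius $t/2$ down to $2\delta(x)$, and then the interior case in $B(x,\delta(x))$.
\end{proof}

\section{Estimates in the inhomogeneous case}\label{sec:inhom}

For $F\in L^2(\Omega)$, set $TF=\nabla z$, where $z\in H^1_0(\Omega)$ solves $-\div(A_\eps\nabla z)=\div F$. If $\Omega=\RR^d$, we take the solution with $\nabla z\in L^2$. The adjoint of $T$ is the same operator for $A^T$. All constants below are independent of $\eps$.

\subsection{$W^{1,p}$ and pointwise estimates}

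\begin{proposition}\label{pr:T}
For $1<p<+\infty$, the operator $T$ is bounded on $L^p(\Omega)$, and this also holds for $\Omega=\RR^d$. If $\Omega$ is bounded, $F\in L^2(\Omega)$ is H\"older continuous near $x\in\Omega$, and $F(x)=0$, then
\begin{equation}\label{eq:kernel}
|TF(x)|\leq C\int_\Omega\frac{|F(y)|}{|x-y|^d}\,dy .
\end{equation}
\end{proposition}

\begin{proof}
We use the following case of Shen's criterion \cite[Theorems 3.1 and 3.3]{Shen}, valid on $\RR^d$ and on bounded Lipschitz domains. Suppose that $T$ is bounded on $L^2$, and that
\[
\|TF\|_{L^\infty(D(x,t))}\leq C\|TF\|_{\uL^2(D(x,2t))}
\]
whenever $x\in\overline\Omega$ and $F$ vanishes in $D(x,4t)$. Then $T$ is bounded on $L^p$ for $2<p<+\infty$. The hypothesis holds by Proposition~\ref{pr:lip}, and the case $p<2$ follows by duality.

For \eqref{eq:kernel}, suppose first that $F$ is supported in $D(y,t)$, where $y\in\Omega$ and $t=|x-y|/4$. If $K$ is supported in $D(x,t)$, Proposition~\ref{pr:lip} for $A^T$ bounds the adjoint of $T$ applied to $K$ by $Ct^{-d/2}\|K\|_{L^2}$ on $D(y,t)$. By duality,
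\[
\|TF\|_{L^2(D(x,t))}\leq Ct^{-d/2}\|F\|_{L^1}.
\]
Proposition~\ref{pr:lip} for $A$ now gives $|TF(x)|\leq Ct^{-d}\|F\|_{L^1}$. By summation, \eqref{eq:kernel} holds for every $F$ vanishing near $x$.

In general, let $\chi_s$ be a cut-off around $x$ at scale $s$. Since $F(x)=0$, the field $\chi_sF$ tends to $0$ in some H\"older norm as $s\to0$. Thus $T(\chi_sF)(x)\to0$ for fixed $\eps$, and we conclude by applying \eqref{eq:kernel} to $(1-\chi_s)F$.
\end{proof}

\begin{lemma}\label{lm:int}
Let $z\in H^1(\Omega_2)$ solve $-\div(a_\eps\nabla z)=\div G$, with $G\in L^2(\Omega_2)$. For $1<q<+\infty$, $0<\gamma\leq\alpha$ and $x\in\Omega_1$,
\begin{align}
\|\nabla z\|_{L^q(\Omega_1)}&\leq C\big(\|z\|_{L^q(\Omega_2)}+\|G\|_{L^q(\Omega_2)}\big),\label{eq:int1}\\
|\nabla z(x)|&\leq C\Big(\|z\|_{L^2(\Omega_2)}+\|G\|_{C^\gamma_\eps(\Omega_2)}+\int_{\Omega_2\setminus B(x,\eps)}\frac{|G(y)|}{|x-y|^d}\,dy\Big).\label{eq:int2}
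\end{align}
\end{lemma}

\begin{proof}
Extend $G$ by zero and write $z=z_1+h$, with $z_1\in H^1_0(\Omega)$ and $\nabla z_1=TG$. Then $h$ solves the homogeneous equation in $\Omega_2$. By Proposition~\ref{pr:lip} and Caccioppoli's inequality,
\[
\sup_{B(y,t/2)}\big(|h|+t|\nabla h|\big)\leq C\|h\|_{\uL^2(B(y,t))}
\]
for every ball $B(y,t)\subset\Omega_2$. The standard interpolation argument for such inequalities lowers the exponent $2$ to $1$. Hence $\|\nabla h\|_{L^\infty(\Omega_1)}\leq C\|h\|_{L^1(\Omega_2)}$, and \eqref{eq:int1} follows from Proposition~\ref{pr:T}.

For \eqref{eq:int2} it remains to bound $TG(x)$. Let $\chi$ be a cut-off around $x$ at scale $c\eps$, supported in $\Omega_2$. The energy and Schauder estimates give $|T(\chi G)(x)|\leq C\|G\|_{C^\gamma_\eps(\Omega_2)}$, while \eqref{eq:kernel} applies to $(1-\chi)G$.
\end{proof}

\subsection{Boundary layer estimates}

\begin{lemma}\label{lm:layer}
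Let $1<p<+\infty$.
\begin{enumerate}
\item If $h\in C_c^\infty(\Omega)$ and $\varphi\in H^1_0(\Omega)$ solves $-\div(A_\eps\nabla\varphi)=h$, then $\|\nabla\varphi\|_{L^\infty}\leq C\|h\|_{L^\infty}$ and
\begin{equation}\label{eq:phi}
\|\nabla\varphi\|_{L^{pd'}(\Omega)}+\sup_{t>0}t^{-1/p}\|\nabla\varphi\|_{L^p(\Sigma_t)}\leq C\|h\|_{L^p(\Omega)} .
\end{equation}
\item If $0\leq\lambda<1/p$, then $\displaystyle\sup_{t>0}t^{-\lambda}\|TF\|_{L^p(\Sigma_t)}\leq C\sup_{t>0}t^{-\lambda}\|F\|_{L^p(\Sigma_t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\Omega$. The smooth field
\[
F(y)=\int_0^1h(x+s(y-x))\,s^{d-1}ds\otimes(y-x)
\]
vanishes at $x$ and satisfies $\div F=h$. By \eqref{eq:kernel} and a change of variables,
\[
|\nabla\varphi(x)|\leq C\int_0^1s^{d-2}ds\int_\Omega\frac{|h(y)|}{|x-y|^{d-1}}\,dy .
\]
Young's inequality gives the $L^\infty$ and $L^{pd'}$ bounds. For $0<\kappa<\min(1,p-1)$, H\"older's inequality gives
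\[
|\nabla\varphi(x)|^p\leq C\int_\Omega|h(y)|^p|x-y|^{1-d+\kappa}dy.
\]
Since $\int_{\Sigma_t}|x-y|^{1-d+\kappa}dx\leq Ct$ by \eqref{eq:geom}, the first assertion follows.

For $j\geq1$, let $S_j=\Sigma_{2^{j+1}t}\setminus\Sigma_{2^jt}$. Points $x\in\Sigma_t$ and $y\in S_j$ satisfy $|x-y|\geq2^{j-1}t$. By \eqref{eq:geom},
\[
\int_{S_j}|x-y|^{-d}dy\leq C,\qquad \int_{\Sigma_t}|x-y|^{-d}dx\leq C2^{-j}.
\]
Proposition~\ref{pr:T} and Schur's test therefore yield
\[
\|TF\|_{L^p(\Sigma_t)}\leq C\|F\|_{L^p(\Sigma_{2t})}+C\sum_{j\geq1}2^{-j/p}\|F\|_{L^p(S_j)} .
\]
This proves the second assertion, because $\lambda<1/p$.
\end{proof}

We also record a trace inequality. Let $1<q<+\infty$, and let $p\geq q$ be close enough to $q$. Then
\begin{equation}\label{eq:trace}
\|\xi\|_{L^p(\Sigma_t)}\leq Ct^{1/p}\|\xi\|_{W^{1,q}(\Omega)} .
\end{equation}
To see this, apply $\|v\|_{L^1(\Sigma_t)}\leq Ct\|v\|_{W^{1,1}(\Omega)}$ to $v=|\xi|^p$, and use the embeddings of $W^{1,q}$ in $L^p$ and $L^{(p-1)q'}$.

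\section{Proof of the main results}\label{sec:proofs}

\subsection{The abstract setting: proof of Theorem~\ref{th:abs}}

\begin{lemma}\label{lm:classical}
Let $a$ be admissible, and let $w$, $B$ be Lipschitz and satisfy \eqref{eq:flux}. Set $m=\eps+\eps\sup_\Omega(|w_\eps|+|B_\eps|)$. Then, for $1<q<+\infty$,
\[
\|R^\eps\|_{L^q(\Omega)}+\|\nabla R^\eps\|_{L^q(\Omega_1)}\leq Cm\|f\|_{L^q(\Omega)} .
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_{L^q}=1$. By the classical case of Lemma~\ref{lm:id}, the function $z=u^\eps-u^*-\eps w_\eps\zeta\nabla u^*\in H^1_0(\Omega)$ solves $-\div(a_\eps\nabla z)=\div G$ with
\[
|G|\leq Cm\big(\eps^{-1}\mathbf 1_{\Sigma_{2\eps}}|\nabla u^*|+|D^2u^*|\big).
\]
Let $h\in C_c^\infty(\Omega)$ with $\|h\|_{L^{q'}}=1$, and let $\varphi\in H^1_0(\Omega)$ solve $-\div(a_\eps^T\nabla\varphi)=h$. By \eqref{eq:phi} and \eqref{eq:trace},
\[
\Big|\int_\Omega z\cdot h\Big|=\Big|\int_\Omega G\cdot\nabla\varphi\Big|\leq Cm\big(\eps^{-1}\eps^{1/q}\eps^{1/q'}+1\big)\leq Cm .
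\]
Hence $\|R^\eps\|_{L^q(\Omega)}\leq Cm$. Lemma~\ref{lm:id} without the cut-off gives
\begin{equation}\label{eq:eqR}
-\div(a_\eps\nabla R^\eps)=\div(\eps g_\eps D^2u^*),
\end{equation}
and \eqref{eq:int1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:abs}]
Under (H) we have $m\leq C\eps^\nu$, which gives the $L^q$ estimates.

Now let $\|f\|_{C^{0,\beta}}=1$ and $\gamma=\min(\alpha,\beta)$, and fix $x\in\Omega$. Subtract from $w$ and $B$ their values at $x/\eps$. This changes $R^\eps$ by $O(\eps^\nu)$ in $W^{1,\infty}(\Omega)$. After this change,
\[
\eps|g_\eps(y)|\leq C\omega(|x-y|),\qquad \omega(t)=\min(t,\eps^\nu t^{1-\nu}).
\]
The integral $\mathcal I=\int_0^{\diam\Omega}\omega(t)\,dt/t$ is at most $C\eps^\nu$ if $\nu<1$, and at most $C\eps\ln(2+\eps^{-1})$ if $\nu=1$. Also $\|\eps g_\eps D^2u^*\|_{C^\gamma_\eps(\Omega)}\leq C\eps^\nu$. If $x\in\Omega_1$, then \eqref{eq:eqR} and \eqref{eq:int2} give $|\nabla R^\eps(x)|\leq C(\eps^\nu+\mathcal I)$.

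For the estimate up to the boundary, put $p=\nabla u^*(x)$, $V(y)=u^*(y)-py$ and
\[
z(y)=\big(u^\eps(y)-py-\phi^\eps(y)p\big)-\big(V+\eps w_\eps\zeta\nabla V\big)(y).
\]
Then $z\in H^1_0(\Omega)$. Since $w_\eps$ and $\nabla V$ vanish at $x$,
\[
\nabla z(x)=\nabla u^\eps(x)-(I+\nabla\phi^\eps(x))\nabla u^*(x).
\]
By Lemma~\ref{lm:id}, $\nabla z=TG$ with $G=(1-\zeta)(a_\eps-a^*)\nabla V+\eps g_\eps\nabla(\zeta\nabla V)$. This field is H\"older continuous and vanishes at $x$. With $t=|x-y|$, it satisfies
\[
|G(y)|\leq C\omega(t)+C\mathbf 1_{\Sigma_{2\eps}}(y)\,t\big(1+\omega(t)/\eps\big).
\]
A dyadic shell of radius $t$ around $x$ meets $\Sigma_{2\eps}$ in a set of measure at most $Ct^{d-1}\min(t,\eps)$, and $\min(t,\eps)\leq\omega(t)$. So this shell contributes at most $C\omega(t)$ to the integral in \eqref{eq:kernel}. Summing over the shells gives $|\nabla z(x)|\leq C\mathcal I$.
\end{proof}

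\subsection{A bounded corrector and a bounded potential}

From now on we assume \eqref{eq:hyp}.

\begin{lemma}\label{lm:bounded}
Problems \eqref{eq:corr} and \eqref{eq:hat} have solutions with $\nabla\tw,\ \ha,\ \nabla\hw\in\DD$. There are Lipschitz potentials $\sigma_k$ satisfying \eqref{eq:flux2}. Each of $\psi$, $\sigma$ and $g$ is the sum of a periodic function in $\Cu$ and an element of $\DD$. In particular, these three fields are bounded.
\end{lemma}

\begin{proof}
The existence of $w$ is due to \cite{BLL15,BLL18}. It also follows from Proposition~\ref{pr:T} on $\RR^d$ with $\eps=1$, by setting
\[
\nabla\tw_k=T\big(\ta(e_k+\nabla w_k^{per})\big).
\]
This field lies in $L^s$ for all $s\in[r,+\infty[$, and hence in $\DD$ by Schauder estimates on unit balls. Thus $\ha\in\DD$, and the same argument for $a^*$ gives $\nabla\hw\in\DD$. Uniqueness follows from Proposition~\ref{pr:lip} as $t\to+\infty$.

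Fix $k$ and consider the divergence-free field
\[
Q=a(e_k+\nabla w_k)-a^{per}(e_k+\nabla w^{per}_k)=a^{per}\nabla\tw_k+\ta(e_k+\nabla w_k)\in\DD .
\]
We compute $(e_l+\nabla w_l^\dagger)\cdot Q$ in two ways. Since $\div Q=0$, it equals $e_l\cdot Q+\div(Q^Tw_l^\dagger)$. By \eqref{eq:per} for $(a^{per})^T$, the definition of $\ha$ and the skew-symmetry of $B_l^\dagger$, it also equals
\[
e_l\cdot\big(a^*\nabla\tw_k+\ha e_k\big)+\sum_{i,j}\partial_j\big((B_l^\dagger)^{ij}\cdot\partial_i\tw_k\big).
\]
As $w^\dagger$ and $B^\dagger$ are bounded, we conclude that
\begin{equation}\label{eq:Q}
Q=a^*\nabla\tw_k+\ha e_k+\sum_j\partial_jZ_j\qquad\text{with }Z_j\in L^r(\RR^d).
\end{equation}
Taking the divergence and using \eqref{eq:hat},
\[
-\div\big(a^*\nabla(\tw_k-\hw_k)\big)=\div\sum_j\partial_jZ_j .
\]
By Mikhlin's theorem, this equation has a solution $\widetilde\psi_k\in L^r(\RR^d)$. The difference $\tw_k-\hw_k-\widetilde\psi_k$ is a tempered solution of the homogeneous equation, hence a polynomial. Its gradient lies in $W^{-1,r}(\RR^d)$, so it is constant. Thus $\widetilde\psi_k$ is Lipschitz and in $L^r$, hence in $\DD$. Up to a constant, $\psi_k=w_k^{per}+\widetilde\psi_k$.

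Next, the field $M=Q-a^*\nabla\hw_k-\ha e_k\in\DD$ is divergence-free. By \eqref{eq:Q},
\[
M=a^*\nabla\widetilde\psi_k+\sum_j\partial_jZ_j
\]
is a sum of derivatives of $L^r$ functions. Denoting its columns by $M^i$, we may therefore define
\[
\widetilde\sigma_k^{ij}=\Delta^{-1}(\partial_jM^i-\partial_iM^j)\in L^r(\RR^d)
\]
by Mikhlin's theorem. This is a potential with $\div\widetilde\sigma_k=M$. By Schauder estimates it is bounded, with gradient in $\Cu$. Then $\sigma_k=B_k^{per}+\widetilde\sigma_k$ satisfies \eqref{eq:flux2}. The assertion on $g$ follows from those on $a$, $\psi$ and $\sigma$.
\end{proof}

\subsection{Estimates on the corrections}

Set $\|\xi\|_{X^p}=\|\xi\|_{L^p(\Omega)}+\|\delta\nabla\xi\|_{L^p(\Omega)}$.

\begin{lemma}\label{lm:step}
Let $r\leq s\leq+\infty$ and $1<p\leq+\infty$, and suppose that $1/p_1=1/p+1/s\in\,]0,1[$. Then
\begin{equation}\label{eq:step}
\|\xi^{n+1}\|_{L^{p_1}(\Omega)}\leq C\eps^{d/s}\|\xi^n\|_{L^p(\Omega)},\qquad
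\|\xi^{n+1}\|_{X^{p_1}}\leq C\eps^{d/s}\|\xi^n\|_{X^p} .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:iter}, the $W^{1,p_1}$ estimate for $a^*$, H\"older's inequality and \eqref{eq:scale}. Next, apply the interior $W^{1,p_1}$ estimate to \eqref{eq:divcurl}. For $B(x,2t)\subset\subset\Omega$ it gives
\begin{equation}\label{eq:loc}
\|\nabla\xi^{n+1}\|_{L^{p_1}(B(x,t))}\leq C\|\Gamma_\eps\nabla\xi^n\|_{L^{p_1}(B(x,2t))}+Ct^{-1}\|\xi^{n+1}\|_{L^{p_1}(B(x,2t))} .
\end{equation}
Multiply by $t$ and sum the $p_1$-th powers over a Whitney covering of $\Omega$. Since $\Gamma\in\DD$, the second bound follows.
\end{proof}

Each step can thus trade integrability for a power of $\eps$. The Sobolev embedding pays for a total loss of $1/d$ in the reciprocal exponent, which corresponds to one full power of $\eps$.

\begin{lemma}\label{lm:xiq}
Let $1<q<+\infty$ and $\|f\|_{L^q(\Omega)}=1$. Then
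\begin{equation}\label{eq:xi1}
\|\Xi\|_{X^q}\leq C,\qquad \|\xi^{N+1}\|_{L^q(\Omega_2)}\leq C\eps,\qquad \|\xi^{N+1}\|_{L^{(q'd')'}(\Omega)}\leq C\eps .
\end{equation}
Moreover, there is $\kappa>0$ such that, for all $t\geq\eps$,
\begin{align}
\|\Xi\|_{L^q(\Sigma_t)}&\leq Ct^{1/q},\label{eq:xi2}\\
\|\nabla\Xi\|_{L^q(\Sigma_{2t}\setminus\Sigma_t)}&\leq C\|\nabla\xi^0\|_{L^q(\Sigma_{4t}\setminus\Sigma_{t/2})}+Ct^{-1/q'}(\eps/t)^\kappa .\label{eq:xi3}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\xi^0\|_{W^{1,q}(\Omega)}\leq C$, so the first bound follows from \eqref{eq:step} with $s=+\infty$.

Since $(N+1)d>r$, we may apply \eqref{eq:step} $N+1$ times with $s=(N+1)d$. This produces the factor $\eps$ and increases $1/p$ by $1/d$. Start from $\xi^0\in L^{qd'}$ and note that
\[
\frac1{qd'}+\frac1d=1-\frac1{q'd'}.
\]
This gives the third bound in \eqref{eq:xi1}. For the second bound there are three cases.
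\begin{itemize}
\item If $q<d$, start from $\xi^0\in L^p$ with $1/p=1/q-1/d$.
\item If $q>d'$, start from $\xi^0\in X^q$. This gives $\|\xi^{N+1}\|_{X^p}\leq C\eps$ with $1/p=1/q+1/d$, and $X^p$ embeds in $L^q(\Omega_2)$.
\item If $q=d=2$, interpolate the linear map $f\mapsto\xi^{N+1}$ between the first two cases.
\end{itemize}

Now choose a finite $s\geq r$ so large that \eqref{eq:trace} holds with $1/p=1/q-1/s>0$. By H\"older's inequality,
\[
\big\|(|\ha|+|\nabla\hw|)_\eps\,\xi^0\big\|_{L^q(\Sigma_t)}\leq C\eps^{d/s}t^{1/q-1/s}\qquad\text{for all }t>0 .
\]
Lemma~\ref{lm:layer}(2), for the coefficient $a^*$, transfers this bound to $\xi^1$. As $\ha$ and $\nabla\hw$ are bounded, it then transfers it to each later $\xi^n$. With $\kappa=1/s$, we get
\begin{equation}\label{eq:small}
\|\xi^n\|_{L^q(\Sigma_t)}\leq Ct^{1/q}(\eps/t)^\kappa\qquad\text{for }1\leq n\leq N .
\end{equation}
Together with \eqref{eq:trace} for $\xi^0$, this proves \eqref{eq:xi2}.

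Finally, cover $\Sigma_{2t}\setminus\Sigma_t$ by balls of radius $ct$, with $c$ small depending on $N$, and iterate \eqref{eq:loc} with $p_1=q$. Since $\Gamma$ is bounded,
\[
\|\nabla\Xi\|_{L^q(\Sigma_{2t}\setminus\Sigma_t)}\leq C\|\nabla\xi^0\|_{L^q(\Sigma_{4t}\setminus\Sigma_{t/2})}+Ct^{-1}\sum_{n=1}^N\|\xi^n\|_{L^q(\Sigma_{4t})} .
\]
The sum does not contain $n=0$, so \eqref{eq:small} gives \eqref{eq:xi3}.
\end{proof}

\begin{lemma}\label{lm:xiinf}
Let $\|f\|_{C^{0,\beta}(\Omega)}=1$ and $\gamma=\min(\alpha,\beta)$. For $1\leq n\leq N+1$ and $r\leq s<+\infty$,
\begin{equation}\label{eq:xi4}
\|\xi^n\|_{X^s}\leq C\eps^{d/s},\qquad \|\nabla\xi^n\|_{C^\gamma_\eps(\Omega_2)}\leq C .
\end{equation}
If $s$ is finite and large enough, then also
\begin{equation}\label{eq:xi5}
\|\xi^{N+1}\|_{L^s(\Omega_2)}\leq C\eps^{1+d/s},\qquad\|\xi^{N+1}\|_{C^\gamma_\eps(\Omega_2)}\leq C\eps .
\end{equation}
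\end{lemma}

\begin{proof}
We prove the bounds for every $\Omega_2\subset\subset\Omega$. The field $\xi^0$ is bounded in $C^{1,\beta}(\Omega)$, hence in $X^\infty$. Apply \eqref{eq:step} once with the exponent $s$, and afterwards with $+\infty$. This proves the first bound in \eqref{eq:xi4}.

Consequently $\|\nabla\xi^n\|_{\uL^s(B(x,c\eps))}\leq C$ for $x\in\Omega_2$ and $c$ small. The Schauder estimate for \eqref{eq:divcurl} on these balls gives the second bound, by induction on $n$.

Define $p$ by $1/p=1/d+1/s$. Since $(N+1)d>r$, for large $s$ we have $p>1$ and $(N+1)p\geq r$. Starting from $X^\infty$, apply \eqref{eq:step} $N+1$ times with the exponent $(N+1)p$. This gives
\[
\|\xi^{N+1}\|_{X^p}\leq C\eps^{d/p}=C\eps^{1+d/s},
\]
and the Sobolev embedding yields the first bound in \eqref{eq:xi5}. In particular, the averages of $|\xi^{N+1}|$ on the balls $B(x,c\eps)$ are at most $C\eps$. Since $\nabla\xi^{N+1}$ is bounded there, the last bound follows.
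\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Summing \eqref{eq:iter} over $0\leq n\leq N$ gives
\begin{equation}\label{eq:U}
-\div(a^*\nabla U+\ha_\eps\Xi)=f,\qquad\nabla U=(I+\nabla\hw)_\eps\Xi+\xi^{N+1}.
\end{equation}
Lemma~\ref{lm:id}, with $V=U$ and $\eta=\Xi$, then yields
\begin{equation}\label{eq:eqhR}
-\div(a_\eps\nabla\hR)=\div G,\qquad G=(a_\eps-a^*)\xi^{N+1}+\eps g_\eps\nabla\Xi .
\end{equation}

\noindent\underline{Step 1: the $L^q(\Omega)$ estimate.}
Let $\|f\|_{L^q}=1$ and $z=u^\eps-U-\eps\psi_\eps\zeta\Xi\in H^1_0(\Omega)$. Apply Lemma~\ref{lm:id} with $\eta=\zeta\Xi$, and use \eqref{eq:U} and Lemma~\ref{lm:bounded}. We find $-\div(a_\eps\nabla z)=\div G_\zeta$ with
\[
|G_\zeta|\leq C\big(|\xi^{N+1}|+\mathbf 1_{\Sigma_{2\eps}}|\Xi|+\eps\mathbf 1_{\Omega\setminus\Sigma_\eps}|\nabla\Xi|\big).
\]
Take $h$ and $\varphi$ as in the proof of Lemma~\ref{lm:classical}, so that $\int z\cdot h=-\int G_\zeta\cdot\nabla\varphi$. We use \eqref{eq:phi} with $p=q'$. The first term of $G_\zeta$ contributes at most $C\eps$ by \eqref{eq:xi1}, and so does the second by \eqref{eq:xi2}. For the third, let $t_j=2^j\eps$. By \eqref{eq:xi3},
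\[
\int_{\Omega\setminus\Sigma_\eps}|\nabla\Xi|\,|\nabla\varphi|
\leq C\sum_{j\geq0}\|\nabla\xi^0\|_{L^q(\Sigma_{4t_j}\setminus\Sigma_{t_j/2})}\|\nabla\varphi\|_{L^{q'}(\Sigma_{2t_j}\setminus\Sigma_{t_j})}+C\sum_{j\geq0}2^{-j\kappa}\leq C,
\]
because the layers have bounded overlap. Hence $\|z\|_{L^q}\leq C\eps$. Since $|\hR-z|\leq C\eps|\Xi|$, we obtain $\|\hR\|_{L^q(\Omega)}\leq C\eps$.

\smallskip\noindent\underline{Step 2: the $W^{1,q}$ estimate.}
By \eqref{eq:xi1}, $\|G\|_{L^q(\Omega_2)}\leq C\eps$. Applying \eqref{eq:int1} to \eqref{eq:eqhR} completes the proof of \eqref{eq:main1}.

\smallskip\noindent\underline{Step 3: the Lipschitz estimate.}
Let $\|f\|_{C^{0,\beta}}=1$, $x\in\Omega_1$ and $E=\nabla\xi^0(x)$. Write $g=g^{per}+\widetilde g$ as in Lemma~\ref{lm:bounded}. Let $\chi$ be the periodic solution with mean zero of
\[
-\div(a^{per}\nabla\chi)=\div(g^{per}E).
\]
It is bounded in $C^{1,\alpha}$, uniformly in $x$. By \eqref{eq:eqhR}, the function $z=\hR-\eps^2\chi_\eps$ solves $-\div(a_\eps\nabla z)=\div(G_1+G_2)$, where
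\begin{align*}
G_1&=\eps g^{per}_\eps(\nabla\xi^0-E),\\
G_2&=(a_\eps-a^*)\xi^{N+1}+\eps g_\eps\sum_{n=1}^N\nabla\xi^n+\eps\widetilde g_\eps\nabla\xi^0+\eps(\ta\nabla\chi)_\eps .
\end{align*}
Lemma~\ref{lm:xiinf} and \eqref{eq:scale} give, for some finite $s$,
\[
\|G_1+G_2\|_{C^\gamma_\eps(\Omega_2)}\leq C\eps,\qquad|G_1(y)|\leq C\eps|x-y|^\beta,\qquad\|G_2\|_{L^s(\Omega_2)}\leq C\eps^{1+d/s}.
\]
The $L^{s'}$ norm of $|x-\cdot|^{-d}$ outside $B(x,\eps)$ is $C\eps^{-d/s}$. So the integral in \eqref{eq:int2} is at most $C\eps$. Step~1 gives $\|z\|_{L^2(\Omega)}\leq C\eps$. Hence $|\nabla z(x)|\leq C\eps$, which proves \eqref{eq:main2}.

\smallskip
Finally, \eqref{eq:U} implies
\[
\nabla u^\eps-(I+\nabla w)_\eps\Xi=\nabla\hR+\xi^{N+1}+\eps\sum_k(\psi_k)_\eps\otimes\nabla\Xi_k .
\]
The last assertion of the theorem thus follows from Lemmas~\ref{lm:xiq} and~\ref{lm:xiinf}.\qed

\subsection{Proof of Theorem~\ref{th:sharp}}

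\paragraph{Upper bounds.}
Let $\mathcal B$ be a ball of fixed radius. Suppose that $\|\nabla z\|_{L^\infty(\mathcal B)}\leq C$ and $\|\nabla z\|_{L^r(\mathcal B)}\leq C\eps^{d/r}$, and let $\bar z$ be the average of $z$ on $\mathcal B$. Then, for $x\in\mathcal B$,
\begin{equation}\label{eq:osc}
|z(x)-\bar z|\leq C\int_{\mathcal B}\frac{|\nabla z(y)|}{|x-y|^{d-1}}dy
\leq C\eps+C\eps^{d/r}\Big(\int_\eps^{C}t^{r'(1-d/r)}\frac{dt}t\Big)^{1/r'}\leq C\rho_r(\eps).
\end{equation}

The field $J_k=a^*\nabla\hw_k+\ha e_k\in\DD$ is divergence-free. Solving $\Delta\widehat B_k^{ij}=\partial_jJ_k^i-\partial_iJ_k^j$ gives a potential with $\nabla\widehat B_k\in\DD$ and $\div\widehat B_k=J_k$. By \eqref{eq:flux2}, $B=\sigma+\widehat B$ satisfies \eqref{eq:flux}. Apply \eqref{eq:osc} to $\eps\hw_\eps$ and $\eps\widehat B_\eps$ on a ball containing $\Omega$ and $0$. As $\psi$ and $\sigma$ are bounded, we get $m\leq C\rho_r(\eps)$ in Lemma~\ref{lm:classical}. This proves \eqref{eq:sharp1}.

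Next, write
\[
\nabla R^\eps=\big(\nabla u^\eps-(I+\nabla w)_\eps\Xi\big)+(I+\nabla w)_\eps\sum_{n=1}^N\xi^n-\eps\sum_k(w_k)_\eps\otimes\nabla\xi^0_k ,
\]
and let $\|f\|_{C^{0,\beta}}=1$. On $\Omega_1$, the first term is $O(\eps)$ by Theorem~\ref{th:main}. The second is $O(\rho_r(\eps))$ by \eqref{eq:osc} and \eqref{eq:xi4} with $s=r$. The third is $O(m)$. This proves \eqref{eq:sharp2}.

\paragraph{Optimality for $r>d$.}
Let $\ell=1$, and take any $a^{per}$, any $\Omega$ and any nonempty open $\Omega_1\subset\subset\Omega$. Choose a ball $\mathcal B_1\subset\subset\Omega_1$ and a vector field $K\in C_c^\infty(\mathcal B_1)$ with $\int K\neq0$. Let $\varphi^*\in H^1_0(\Omega)$ solve $-\div((a^*)^T\nabla\varphi^*)=\div K$.

The field $\nabla\varphi^*$ vanishes on no nonempty open subset of $\Omega\setminus\overline{\mathcal B}_1$. Otherwise $\varphi^*$ would have compact support, by analyticity. The compactly supported divergence-free field $(a^*)^T\nabla\varphi^*+K$ would then have integral zero, forcing $\int K=0$.

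We can therefore choose a ball $\mathcal B_0\subset\subset\Omega\setminus(\overline\Omega_1\cup\{0\})$ and functions $u^*,\chi\in C_c^\infty(\mathcal B_0)$, with $\chi\geq0$, such that
\[
c_0=\int\chi\,a^*\nabla u^*\cdot\nabla\varphi^*\neq0 .
\]
Set $f=-\div(a^*\nabla u^*)$ and
\[
\ta(y)=\sum_{n\geq1}\tau_n\chi(\eps_ny)\,a^{per}(y),\qquad\tau_n=2^{-n}\eps_n^{d/r}.
\]
Here $\eps_0=1$, and $\eps_n$ decreases so fast that
\[
\vartheta(\eps_n)\leq4^{-n},\qquad\eps_n+(\eps_n/\eps_{n-1})^d\leq2^{-n}\tau_n,\qquad\chi(\eps_nx/\eps_j)=0\ \text{ for }x\in\Omega,\ j<n .
\]
This is possible because $d/r<1$ and $0\notin\overline{\mathcal B}_0$. The resulting coefficient satisfies \eqref{eq:hyp}.

Take $\eps=\eps_n$. Let $u^{per},\varphi^{per}\in H^1_0(\Omega)$ be the solutions for $a^{per}_\eps$ and $(a^{per}_\eps)^T$, with right-hand sides $f$ and $\div K$ respectively. Testing the three equations gives
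\[
\int_\Omega K\cdot\nabla u^\eps=\int_\Omega K\cdot\nabla u^{per}+\int_\Omega\ta_\eps\nabla u^\eps\cdot\nabla\varphi^{per}.
\]
The first term on the right equals $-\int(u^{per}-u^*)\div K$, which is $O(\eps_n)$ by Lemma~\ref{lm:classical}.

In the second term, both gradients are uniformly bounded by Lemma~\ref{lm:layer}. The summands of $\ta_\eps$ with index $j>n$ vanish on $\Omega$. Those with $j<n$ contribute $O((\eps_n/\eps_{n-1})^d)$. For $j=n$, the energy estimate gives $\nabla(u^\eps-u^{per})\to0$ in $L^2$. Periodic homogenization and the div-curl lemma \cite{JKO} give $\int\chi a^{per}_\eps\nabla u^{per}\cdot\nabla\varphi^{per}\to c_0$. Hence
\[
\int K\cdot\nabla u^{\eps_n}=-\int u^{\eps_n}\div K=\tau_n(c_0+o(1)).
\]
Since $R^\eps=u^\eps$ on $\Omega_1$, this proves \eqref{eq:lower} and the first part of Remark~\ref{rq:local}.

\paragraph{Optimality for $r\leq d$.}
Take $\ell=1$, $a^{per}=I$, $\Omega=B(0,1)$, $\Omega_1=B(0,1/2)$ and $f=1$. Then $u^*=(1-|x|^2)/(2d)$. Let $b$ be smooth on $[0,+\infty[$, with $b=0$ on $[0,1]$, $0\leq b'(t)\leq1/(2t)$ and $b''$ bounded. The map
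\[
\Lambda(X)=X+b(|X|)e_1
\]
is a diffeomorphism of $\RR^d$ with $|D\Lambda-I|\leq1/2$. Define $a$ by
\[
a\circ\Lambda=\frac{D\Lambda\,D\Lambda^T}{\det D\Lambda}.
\]
Then \eqref{eq:hyp} holds as soon as $b'(|\cdot|)\in L^r(\RR^d)$. By a change of variables, $-\div(a\nabla u)=F$ is equivalent to $-\Delta(u\circ\Lambda)=(F\circ\Lambda)\det D\Lambda$. In particular the corrector is given by $w(\Lambda(X))=-b(|X|)e_1$. The constants below depend only on $d$.

Let $L=1/\eps$, $u(y)=L^2u^\eps(y/L)$ and $u_0(y)=L^2u^*(y/L)$. Set
\[
k(t)=t^{-d}\int_0^tb(s)s^{d-1}ds,\qquad h(X)=\frac{L^2-|X|^2}{2d}-X_1k(|X|).
\]
Then $-\Delta h=1+\partial_1[b(|X|)]=\det D\Lambda$, so $u\circ\Lambda-h$ is harmonic. Moreover,
\[
h(X)-u_0(\Lambda(X))=X_1\Big(\frac{b(|X|)}d-k(|X|)\Big)+\frac{b(|X|)^2}{2d}=O(|X|).
\]
Indeed, $b(t)^2\leq Ct$, and $b(t)/d-k(t)=d^{-1}t^{-d}\int_0^tb'(s)s^dds$ is bounded.

The maximum principle now gives $|u\circ\Lambda-h|\leq CL$, and hence $|u-u_0|\leq CL$. Near $0$ the map $\Lambda$ is the identity, and $\nabla h(0)=0$. So the gradient estimate for harmonic functions gives $|\nabla u(0)|\leq C$. In the original variables,
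\[
\|u^\eps-u^*\|_{L^\infty(\Omega)}\leq C\eps,\qquad|\nabla u^\eps(0)|\leq C\eps .
\]
Since $|w(x/\eps)+b(L)e_1|\leq C(1+|\ln|x||)$, it follows that
\begin{equation}\label{eq:ex}
R^\eps(x)=-\frac{\eps\,b(1/\eps)}d\,x_1+O(\eps)\qquad\text{uniformly on }\Omega .
\end{equation}
By Poincar\'e's inequality, both norms in \eqref{eq:lower} are therefore at least $\eps\,(c\,b(1/\eps)-C)$, with $c>0$.

If $r<d$, choose $b'$ compactly supported, with $c\,b(+\infty)>C$. This gives \eqref{eq:lower}.

If $r=d$, choose $\eps_n\to0$ with $\vartheta(\eps_n)\leq4^{-n}$ and $T_n=\ln(1/\eps_n)\geq1$. Take a nonzero $\chi\in C_c^\infty(]1/2,1[)$ with $0\leq\chi\leq1/2$, and define $b$ by
\[
t\,b'(t)=\sum_{n\geq1}2^{-n}T_n^{-1/d}\chi\Big(\frac{\ln t}{T_n}\Big).
\]
The $n$-th term has norm $2^{-n}\|\chi\|_{L^d}$ in $L^d(dt/t)$, so $b'(|\cdot|)\in L^d(\RR^d)$. On the other hand, $b(1/\eps_n)\geq2^{-n}T_n^{1-1/d}\int\chi$. This gives \eqref{eq:lower}.

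Finally, add to $w$ a constant vector $p$, which may depend on $\eps$. Then $\partial_1R^\eps(0)=\eps p_1/d+O(\eps)$. By \eqref{eq:ex}, the mean of $\partial_1R^\eps$ on the segment $[0,e_1/2]$ is $\eps(p_1-b(1/\eps))/d+O(\eps)$. Hence, whatever $p$,
\[
\|\nabla R^\eps\|_{L^\infty(\Omega_1)}\geq\frac{\eps\,b(1/\eps)}{2d}-C\eps ,
\]
which is the second part of Remark~\ref{rq:local}.\qed

\end{document}
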